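\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo*}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\e}{{\mathrm e}}

\begin{document}

\title[Bottleneck effect for general stationary populations]
{Bottleneck at the MRCA time and excess of rare variants for general
  stationary populations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the stationary branching population of Chen and Delmas, the size just
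before the most recent common ancestor (MRCA) is stochastically smaller
than the current size. We prove that this bottleneck effect does not need
the branching property. In every stationary population, neutral or not, it
holds for the expected time to fixation. For the size itself, it holds for
general branching mechanisms under arbitrary density dependence and, in the
quadratic case, for an arbitrary stationary size process. We also show that
stationarity leaves a trace of fixed sign in genetic data. For every
stationary neutral population in the class of Donnelly and Kurtz, and every
sample size, the numerator of Tajima's $D$ has a non-positive mean. For
four or more individuals, this mean vanishes only for Kingman's coalescent
with constant size. The inequality also holds for all $\Xi$-coalescents.
\end{abstract}

\maketitle

\section{Introduction}

The genealogy of a large neutral population of constant size is given by
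the coalescent of Kingman \cite{k} (1982) or, when large families occur, by
the coalescents of Pitman \cite{pit} (1999), Sagitov \cite{sag} (1999) and
Schweinsberg \cite{sch} (2000). A varying size changes the clock of
Kingman's coalescent, see Perkins \cite{per} (1992) and Griffiths and
Tavar\'e \cite{gt} (1994). More generally, the look-down construction of
Donnelly and Kurtz \cite{dk} (1999) attaches a genealogy to a history of
the size, which may have jumps. Birkner et al.\ \cite{7} (2005) applied it
to continuous state branching processes (CB).

A population at equilibrium is modelled by a stationary size process. If
the size fluctuates much faster than lineages merge, one gets back
Kingman's coalescent with an effective size, see Kaj and Krone \cite{kk}
(2003) and Jagers and Sagitov \cite{js} (2004). When the two time scales
are comparable, no such reduction is available. This regime has mainly been
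studied by simulation or for particular histories, see Sj\"odin et al.\
\cite{sj} (2005) and Eriksson et al.\ \cite{emrs} (2009).

One model can be solved exactly. Chen and Delmas \cite{cd} (2012)
considered the stationary version $Z$ of a sub-critical CB conditioned on
non-extinction. Let $A$ be the time to the most recent common ancestor
(TMRCA) of the population living at time $0$, and let $Z^A=Z_{(-A)-}$. They
proved that $Z^A$ is stochastically smaller than $Z_0$. Thus a small
population at the time of the MRCA need not reveal any accident in its
history. Bi \cite{bi} (2013) and Bi and Delmas \cite{bd} (2014) obtained
the same effect for other CB with immigration, and the genealogy of $Z$ was
further described in \cite{adh,adho}. All these works use explicit formulas
which come from the independence of families. But natural populations are
kept at equilibrium by interactions, which destroy this independence.

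This raises two questions. Is the bottleneck effect due to branching or to
stationarity? And does stationarity have a general consequence that can be
read in a sample? We answer both.

We start with a statement which assumes nothing on reproduction. Let
$\tau_s$ be the first time at which the whole population descends from one
individual living at time $s$. Let $F_s$ be the conditional expectation of
$\tau_s-s$ given the history up to time $s$. For Kingman's coalescent with
constant size, $F_s$ is proportional to the size, so in general it can be
seen as an effective size. The next result is Theorem \ref{theo:F}.

\begin{theo*}\label{i:F}
In any stationary population with $\E[A]<\infty$, $F_{(-A)-}$ is
stochastically smaller than $F_0$.
\end{theo*}

The population may be under selection, have a spatial structure or live in
a random environment. The proof also shows that the size itself has a
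bottleneck as soon as larger populations take longer to fix, see
Proposition \ref{prop:crit}.

Our main result on the size establishes this for nonlinear populations. We
replace the constant growth rate of \cite{cd} by a function $r$ of the
size, so that $Z$ has generator
\begin{equation}\label{eq:gen}
(2\beta+zr(z))f'(z)+\beta zf''(z)
+\int_{(0,\infty)}\big[(z+\ell)(f(z+\ell)-f(z))-z\ell f'(z)\big]\pi(d\ell).
\end{equation}
Here $\beta$ and $\pi$ are the parameters of the branching mechanism. We
only ask that $r$ be locally Lipschitz and bounded from above. This allows
logistic growth \cite{lam}, Allee effects and several stable equilibria.
See Theorem \ref{theo:dd}.

\begin{theo*}\label{i:dd}
For every branching mechanism satisfying Grey's condition \eqref{eq:A2} and
every density dependence $r$, in the stationary regime, $Z^A$ is
stochastically smaller than $Z_0$.
\end{theo*}

In the quadratic case even the Markov property is superfluous, and the
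strength of the effect is given by an identity, see Theorem
\ref{theo:quad}.

\begin{theo*}\label{i:quad}
Let $Z$ be any positive stationary process, and let pairs of lineages merge
at rate $2\beta/Z_t$. Then for all $z>0$:
\[
\P(Z^A\le z)-\P(Z_0\le z)
=\E\Big[\Big|1-\frac{z}{Z_0}\Big|;\ Z_0\wedge Z^A\le z<Z_0\vee Z^A\Big].
\]
So $Z^A$ is stochastically smaller than $Z_0$, and their laws differ unless
$Z$ is constant.
\end{theo*}

We turn to the second question. Let $L_n$ be the length of the genealogical
tree of $n$ individuals, $T_2$ the TMRCA of two individuals and
$a_n=\sum_{k=1}^{n-1}1/k$. Kingman's coalescent satisfies
$\E[L_n]=2a_n\E[T_2]$, and the statistic $D$ of Tajima \cite{taj} (1989)
tests this relation on sequence data. A negative $D$ means an excess of
rare variants. It is usually attributed to selection or to growth after a
bottleneck, whereas a recent decline gives a positive $D$. A stationary
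population goes through both growth and decline, so no sign is apparent.
Theorem \ref{theo:L} shows that there is one.

\begin{theo*}\label{i:L}
Consider the look-down genealogy of any stationary demography with
$\E[T_2]<\infty$. For all $n\ge2$:
\[
\E[L_n]\ge 2a_n\,\E[T_2].
\]
For $n\ge4$, equality holds only for Kingman's coalescent with a size
constant in time.
\end{theo*}

This covers all $\Lambda$-coalescents without atom at $1$ and the
populations of Theorems \ref{i:dd} and \ref{i:quad}. The inequality also
holds for all $\Xi$-coalescents, see Theorem \ref{theo:xi}. Negative values
of $D$ under multiple mergers are a familiar observation, and Durrett and
Schweinsberg \cite{ds} (2005) proved the sign for large samples in a model
of recurrent sweeps. We know of no earlier result valid for general models
and all sample sizes.

Let us indicate the limits of these results. In their model, Chen and
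Delmas also obtain the bottleneck conditionally on $A$, which we do not.
For non-constant $r$, \eqref{eq:gen} describes a population with an
immortal individual, which is not the population conditioned on survival;
the latter is covered by Theorem \ref{i:quad} when $\pi=0$. Theorem
\ref{i:L} concerns the numerator of $D$, averaged over the demography.

Our proofs borrow several ideas. Fixation times were used to study the MRCA
by Pfaffelhuber and Wakolbinger \cite{pw} (2006), Evans and Ralph \cite{er}
(2010) and H\'enard \cite{hen} (2015). Lemma \ref{lem:mt} is an instance of
the mass transport formula of Palm theory, see Mecke \cite{mec}. The
interpolation behind Theorem \ref{i:dd} is in the spirit of the comparison
method of Cox, Fleischmann and Greven \cite{cfg}. For binary mergers, the
expansion behind Theorem \ref{i:L} is classical, see Tavar\'e \cite{tav}
and \cite{emrs}; we show that it survives multiple mergers as an
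inequality.

Section \ref{sec:ld} recalls the look-down construction. In Section
\ref{sec:mrca} we relate the MRCA to fixation times and prove Theorem
\ref{i:F}. Density dependent populations are treated in Section
\ref{sec:dd}, and the length of the tree in Section \ref{sec:length}. We
end with the exact formulas of the quadratic case in Section
\ref{sec:quad}.

\section{Genealogy of a neutral population}\label{sec:ld}

We write $[m]=\{1,\dots,m\}$ and $b_m=\binom m2$.

\subsection{Look-down construction}

We follow \cite{dk}. A \textbf{demography} is a pair
$\omega=(\kappa,((t_i,x_i),i\in I))$. Here $\kappa$ is a diffuse Radon
measure on $\R$, $I$ is countable, the times $t_i$ are distinct,
$x_i\in(0,1)$, and $\sum_{|t_i|\le t}x_i^2<\infty$ for all $t$. The
individuals living at a given time occupy the levels $1,2,\dots$
Conditionally on $\omega$, we draw the following independent
\textbf{events} $(t,J)$, where $J$ is a set of levels.
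\begin{itemize}
\item For each pair $J$, there is an event $(t,J)$ at each atom $t$ of a
  Poisson point measure with intensity $\kappa$.
\item For each $i\in I$, there is an event $(t_i,J)$, where the levels
  belong to $J$ independently with probability $x_i$.
\end{itemize}
At an event $(t,J)$, the individual at level $\min J$ fills all the levels
of $J$ with its offspring. The other individuals keep their order and fill
the remaining levels. So the first $m$ levels at time $t$ descend from the
first
\[
d_J(m)=m-(|J\cap[m]|-1)^+
\]
levels at time $t-$. On a bounded interval, only finitely many events
satisfy $|J\cap[m]|\ge2$.

For $s\le t$, let $N_{s,t}(m)$ be the number of ancestors at time $s$ of
the first $m$ levels at time $t$, computed from the events in $(s,t]$. Set
$N_{s,t}(\infty)=\lim_mN_{s,t}(m)$. These ancestors occupy the lowest
levels, so $N_{s,u}=N_{s,t}\circ N_{t,u}$ for $s\le t\le u$.

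Given $\omega$, the partition of the levels at time $t$ according to their
ancestors at time $s$ is exchangeable, since coagulation of independent
exchangeable partitions preserves exchangeability \cite[Chapter 4]{ber}.
By Kingman's paintbox representation, if $\varrho$ is the conditional law
of the frequency of the block containing $1$, then:
\begin{equation}\label{eq:moment}
\P(N_{s,t}(m)=1|\omega)=\int_{[0,1]}y^{m-1}\varrho(dy),\quad m\ge1.
\end{equation}
The same holds for $N_{s,t-}$, which uses the events in $(s,t)$.

\subsection{Demography of a branching population}

Let $\beta\geq 0$, and let $Z$ be a positive c\`ad-l\`ag process with no
negative jumps and locally square summable jumps. We associate with it the
demography
\begin{equation}\label{eq:demo}
\kappa(dt)=\frac{2\beta}{Z_t}\,dt,\qquad
\{(t_i,x_i)\}=\Big\{\Big(t,\frac{\Delta Z_t}{Z_t}\Big);\ \Delta Z_t>0\Big\}.
\end{equation}
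If $Z$ is a CB with quadratic coefficient $\beta$, then, up to extinction
and conditionally on $Z$, the genealogy of a sample is the look-down
genealogy of \eqref{eq:demo}, see \cite{dk,7}. Biasing the law by a
function of $Z$ does not change this conditional law. So \eqref{eq:demo}
also gives the genealogy of the model of \cite{cd}.

\subsection{Fixation times}\label{sec:fix}

Fix $n\in\{2,3,\dots,\infty\}$, where $n=\infty$ stands for the whole
population. We set
\[
\tau_s=\inf\{t\ge s;\ N_{s,t}(n)=1\}.
\]
By the composition rule, $N_{s,t}(n)$ is non-increasing in $t$ and $\tau$
is non-decreasing. If no event in $(s,s']$ contains both levels $1$ and
$2$, then $N_{s,s'}(k)=1$ only for $k=1$, and thus $\tau_s=\tau_{s'}$. So
$\tau$ is a right-continuous step function.

\section{TMRCA and time to fixation}\label{sec:mrca}

In this section the population is arbitrary. We only use its fixation times
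$\tau=(\tau_s,s\in\R)$, and we assume:
\begin{equation}\label{eq:A1}\tag{A1}
\begin{gathered}
\tau\text{ is finite, non-decreasing and right-continuous,}\\
(\tau_s-s,\ s\in\R)\text{ is non-negative and stationary.}
\end{gathered}
\end{equation}
Then $\tau_s\to\pm\infty$ a.s.\ as $s\to\pm\infty$. We set
\[
\sigma_t=\inf\{s;\ \tau_s>t\}\qquad\text{and}\qquad A=-\sigma_0 .
\]
Thus $\sigma_t$ is the time of the MRCA of the population living at time
$t$. (There is an ambiguity if $\tau=t$ on an interval. This concerns
countably many $t$, so it has probability $0$ for fixed $t$.) Since
$\{\sigma_0<-t\}\subset\{\tau_{-t}>0\}\subset\{\sigma_0\le-t\}$, the
variables $A$ and $\tau_0$ have the same law.

Let $Z$ be a real c\`ad-l\`ag process such that $((Z_s,\tau_s-s),s\in\R)$
is stationary, and set $Z^A=Z_{(-A)-}$.

\begin{lem}\label{lem:mt}
For non-negative measurable functions $f$ and $g$, we have:
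\begin{equation}\label{eq:mt}
\E[g(Z_0)f(Z^A)]=\E\Big[\int_\R
g(Z_t)f(Z_{\sigma_t-})\ind_{\{0<\sigma_t\le1\}}\,dt\Big].
\end{equation}
Furthermore $\E[\tau_{1/k}-\tau_0]=1/k$ for all integers $k\ge1$, and if
$f$ is bounded and continuous:
\begin{equation}\label{eq:mt2}
\E[f(Z^A)]=\lim_{k\to\infty}k\,\E\big[f(Z_0)(\tau_{1/k}-\tau_0)\big].
\end{equation}
\end{lem}

\begin{proof}
By stationarity, the left hand side of \eqref{eq:mt} is
\[
\sum_{j\in{\mathbb Z}}\E\Big[\int_0^1
g(Z_t)f(Z_{\sigma_t-})\ind_{\{j<\sigma_t\le j+1\}}\,dt\Big].
\]
Shifting time by $j$ turns the $j$-th term into the contribution of
$t\in(-j,1-j)$ to the right hand side. This gives \eqref{eq:mt}.

Up to its end points, the set $\{t;\ s<\sigma_t\le s'\}$ is the interval
$(\tau_s,\tau_{s'})$. So the image of Lebesgue measure by $\sigma$ is
$d\tau$, and \eqref{eq:mt} with $g=1$ reads
\[
\E[f(Z^A)]=\E\Big[\int_{(0,1]}f(Z_{s-})\,d\tau_s\Big].
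\]
Taking $f=1$ gives $\E[\tau_1-\tau_0]=1$, and then
$\E[\tau_{1/k}-\tau_0]=1/k$ by stationarity. For $f$ bounded and
continuous, the last integral is the limit of
$\sum_{i=0}^{k-1}f(Z_{i/k})(\tau_{(i+1)/k}-\tau_{i/k})$. These sums are
bounded by $\|f\|_\infty(\tau_1-\tau_0)$, and their $k$ terms have the same
mean. We get \eqref{eq:mt2} by dominated convergence.
\end{proof}

The next proposition is our criterion for a bottleneck.

\begin{prop}\label{prop:crit}
Assume \eqref{eq:A1}, and let $Z$ be adapted to a filtration $(\cf_s)$.
Suppose that there are non-decreasing functions $\Phi_M$ such that
\[
\E[(\tau_s-s)\wedge M\,|\,\cf_s]=\Phi_M(Z_s)\quad\text{a.s. for all }s,
\]
either for all finite $M$, or for $M=\infty$ with $\E[A]<\infty$. Then
$Z^A$ is stochastically smaller than $Z_0$.
\end{prop}

\begin{proof}
Let $f$ be continuous and non-increasing with $0\le f\le1$, and let
$h=1/k$. For $u,v\ge0$, the half-lines $\{f>u\}$ and $\{\Phi_M>v\}$ either
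are disjoint or cover the state space. As $Z_h$ is distributed as $Z_0$, we
get:
\begin{align*}
\P(f(Z_0)>u,\ \Phi_M(Z_h)>v)
&\ge\big(\P(f(Z_0)>u)+\P(\Phi_M(Z_0)>v)-1\big)^+\\
&=\P(f(Z_0)>u,\ \Phi_M(Z_0)>v).
\end{align*}
Integrating over $u$ and $v$ gives
$\E[f(Z_0)\Phi_M(Z_h)]\ge\E[f(Z_0)\Phi_M(Z_0)]$. Since $Z_0$ is
$\cf_0$-measurable, this means that
\[
\E\big[f(Z_0)\big((\tau_h-h)\wedge M-\tau_0\wedge M\big)\big]\ge0 .
\]
The integrand is bounded in absolute value by $\tau_h-\tau_0+h$, which is
integrable. Letting $M\to\infty$ if necessary, we obtain
$\E[f(Z_0)(\tau_h-\tau_0)]\ge h\,\E[f(Z_0)]$. By \eqref{eq:mt2}, we
conclude that $\E[f(Z^A)]\ge\E[f(Z_0)]$.
\end{proof}

Let now $X$ be any process describing the population and its environment,
such that $((X_s,\tau_s-s),s\in\R)$ is stationary. Let $(\cf_s)$ be the
usual augmentation of its filtration. If $\E[A]<\infty$, we set
\[
F_s=\E[\tau_s-s\,|\,\cf_s].
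\]
The process $s+F_s$ is a sub-martingale with continuous mean. So we can
choose $F$ c\`ad-l\`ag, and $((F_s,\tau_s-s),s\in\R)$ is stationary.

\begin{theo}\label{theo:F}
Assume \eqref{eq:A1} and $\E[A]<\infty$. Then $F_{(-A)-}$ is stochastically
smaller than $F_0$.
\end{theo}

\begin{proof}
Apply Proposition \ref{prop:crit} with $Z=F$, $M=\infty$ and
$\Phi_\infty(z)=z$.
\end{proof}

\section{Density dependent branching populations}\label{sec:dd}

\subsection{The model}

Let $\beta\ge0$ and let $\pi$ be a measure on $(0,\infty)$ with
$\int(\ell\wedge\ell^2)\pi(d\ell)<\infty$. We set
\[
\psi(\lambda)=\beta\lambda^2+\int_{(0,\infty)}
(\e^{-\lambda\ell}-1+\lambda\ell)\,\pi(d\ell).
\]
As in \cite{cd}, the existence of the MRCA will come from Grey's condition:
\begin{equation}\label{eq:A2}\tag{A2}
\int_1^\infty\frac{dv}{\psi(v)}<\infty .
\end{equation}
A \textbf{density dependence} is a locally Lipschitz function $r$ on
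$[0,\infty)$ which is bounded from above. Let $W$ be a Brownian motion. Let
$\cn$ be an independent Poisson point measure on
$\R_+\times(0,\infty)\times\R$ with intensity $ds\,\pi(d\ell)\,du$, and
$\tilde\cn$ its compensated version. The process with generator
\eqref{eq:gen} solves:
\begin{multline}\label{eq:sde}
Z_t=Z_0+\int_0^t(2\beta+Z_sr(Z_s))\,ds+\int_0^t\sqrt{2\beta Z_s}\,dW_s\\
+\int_{s\le t}\ell\,\ind_{\{0<u\le Z_{s-}\}}\,\tilde\cn(ds,d\ell,du)
+\int_{s\le t}\ell\,\ind_{\{-\ell<u\le0\}}\,\cn(ds,d\ell,du).
\end{multline}
The drift $2\beta$ and the last integral are the births from the immortal
individual.

We use the following facts from Dawson and Li \cite[Theorems 2.2 and
2.5]{dl}. Equation \eqref{eq:sde} has a unique non-negative strong
solution, which is therefore a strong Markov process. If $r\le r'$ and
$Z_0\le Z'_0$, then the solutions $Z$ and $Z'$ driven by the same noise
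satisfy $Z\le Z'$ at all times. (Their condition (2.a) requires us to
remove the jumps with $u\le0$ and $\ell>1$. These jumps occur at a finite
rate and preserve the order, so they can be put back one at a time.)

The generator \eqref{eq:gen} maps $1/z$ to $-r(z)/z$. Hence, if $Z_0>0$,
the process $Z_t^{-1}\exp(\int_0^tr(Z_s)ds)$ is a positive local martingale
until $Z$ hits $0$. By the maximal inequality, $Z$ stays bounded away from
$0$ on bounded intervals. So \eqref{eq:demo} defines a demography, and we
give the population the corresponding look-down genealogy. We write
$\P^r_z$ for the joint law when $Z_0=z>0$.

By a \textbf{stationary population} we mean here a positive stationary
Markov process $(Z_t,t\in\R)$ with the transitions of \eqref{eq:sde},
together with this genealogy. For $r$ equal to a negative constant, this is
the model of \cite{cd}.

\begin{rem}
A stationary population exists if $\limsup_{z\to\infty}r(z)<0$ and
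$\int_1^\infty\ell\log(\ell)\,\pi(d\ell)<\infty$. Indeed, the drift is then
bounded by a decreasing affine function, so the solutions are dominated by
a CB with immigration which has a stationary law. The solutions started
from $0$ at time $-k$ then increase to a stationary one.
\end{rem}

\subsection{Bottleneck effect}

\begin{theo}\label{theo:dd}
Assume \eqref{eq:A2}, and consider a stationary population with any density
dependence $r$. Let $n\in\{2,3,\dots,\infty\}$ and let $A$ be the TMRCA of
$n$ individuals. Then $A$ is a.s.\ finite and
\[
\P(Z^A\le z)\ge\P(Z_0\le z)\quad\text{for all }z>0 .
\]
\end{theo}

The key point is that a larger population takes longer to fix. This is not
a pathwise fact: a larger population has more reproduction events, each of
which replaces a smaller fraction of it. The proof of the next proposition
is given in Section \ref{sec:comp}.

\begin{prop}\label{prop:comp}
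Let $r\le r'$ and $0<z\le z'$. For all $t\ge0$ and $n\le\infty$, we have:
\[
\P^r_z(N_{0,t}(n)=1)\ge\P^{r'}_{z'}(N_{0,t}(n)=1).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{theo:dd}]
We first check that $\tau_0$ is finite. Let $r'$ be the constant
$a=\sup r$. Under $\P_z^{r'}$, the size is a CB $Y$ with branching
mechanism $\psi(\lambda)-a\lambda$, biased by the martingale
$\e^{-at}Y_t/z$. Under \eqref{eq:A2}, $Y_1$ is the sum of a Poisson number,
with finite mean $cz$, of independent and identically distributed
families. After biasing, the number of families is one plus a Poisson
variable with mean $cz$. Proposition \ref{prop:comp} thus gives:
\[
\P^r_z(N_{0,1}(\infty)=1)\ge\P^{r'}_z(N_{0,1}(\infty)=1)=\e^{-cz}.
\]
By stationarity, $\sum_{k\ge0}\e^{-cZ_k}=\infty$ a.s. By the Markov
property and the conditional Borel--Cantelli lemma, there is a.s.\ an
integer $k\ge0$ such that $N_{k,k+1}(\infty)=1$. Then $\tau_0\le k+1$. With
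Section \ref{sec:fix}, this proves \eqref{eq:A1}.

Let $\cf_s=\sigma(Z_u,u\le s)$. Given $Z$, the law of $\tau_s$ depends only
on $(Z_u,u\ge s)$. So the Markov property gives
$\E[(\tau_s-s)\wedge M|\cf_s]=\Phi_M(Z_s)$, with
\[
\Phi_M(z)=\int_0^M\P^r_z(N_{0,t}(n)>1)\,dt .
\]
This function is non-decreasing by Proposition \ref{prop:comp}. We conclude
with Proposition \ref{prop:crit}.
\end{proof}

\subsection{Comparison of fixation times}\label{sec:comp}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
The events $\{N_{0,t}(n)=1\}$ decrease to $\{N_{0,t}(\infty)=1\}$, so we
may assume that $n$ is finite. Let $Z\le Z'$ be the two solutions driven by
the same noise $(W,\cn)$. Every jump of $Z$ is then a jump of $Z'$ with the
same size. Conditionally on the noise, let $\ce$ and $\ce'$ be independent
families of look-down events for the demographies of $Z$ and $Z'$. Let $N$
and $N'$ be the corresponding numbers of ancestors.

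\emph{Interpolation.} For $s\in[0,t]$, we use $\ce$ up to time $s$ and
$\ce'$ afterwards. We set:
\[
k_s=N'_{s,t}(n),\qquad
\Gamma_s=\ind_{\{N_{0,s}(k_s)=1\}},\qquad
\xi_s(m)=\ind_{\{N_{0,s-}(m)=1\}}.
\]
We have to prove that $\E[\Gamma_t]\ge\E[\Gamma_0]$. The process $\Gamma$
has finitely many jumps. If $(s,J)\in\ce$ and $(s,J')\in\ce'$, with the
convention that the set is empty when there is no event at time $s$, then
$\Gamma_s=\xi_s(d_J(k_s))$ and $\Gamma_{s-}=\xi_s(d_{J'}(k_s))$. Let
$\varepsilon\in(0,z)$ and $\rho=t\wedge\inf\{s;\ Z_s\le\varepsilon\}$. We
get $\Gamma_\rho-\Gamma_0=\Sigma(\ce)-\Sigma(\ce')$, where
\[
\Sigma(\ce)=\sum_{(s,J)\in\ce,\ 0<s\le\rho}
\big[\xi_s(d_J(k_s))-\xi_s(k_s)\big]\ge0,
\]
and $\Sigma(\ce')$ is the same sum over $\ce'$, with the same $\xi$ and
$k$.

\emph{Convexity.} Set $\chi_s(m)=\E[\xi_s(m)|Z]$. This process is
left-continuous and adapted to the noise, hence predictable. For
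$2\le k\le n$ and $x\in[0,1]$, we set:
\begin{align*}
\delta_{s,k}&=b_k\big(\chi_s(k-1)-\chi_s(k)\big)\ge0,\\
g_{s,k}(x)&=\sum_{i=0}^k\binom kix^i(1-x)^{k-i}\chi_s(k-(i-1)^+)-\chi_s(k).
\end{align*}
We have $0\le g_{s,k}(x)\le b_kx^2$. By \eqref{eq:moment}, there is a
probability measure $\varrho_s$ such that
$\chi_s(m)=\int y^{m-1}\varrho_s(dy)$ for all $m\geq 1$. Therefore:
\[
g_{s,k}(x)=\int_{[0,1]}
\big[(x+(1-x)y)^k+(1-x)^k(1-y)y^{k-1}-y^{k-1}\big]\varrho_s(dy).
\]
So $g_{s,k}$ is convex with $g_{s,k}(0)=0$, and $g_{s,k}(x)/x$ is
non-decreasing. We deduce that, for every $\ell>0$,
\begin{equation}\label{eq:mono}
v\longmapsto(v+\ell)\,g_{s,k}\Big(\frac{\ell}{v+\ell}\Big)
\quad\text{is non-increasing on }(0,\infty).
\end{equation}

\emph{Compensation.} Given the noise, the events before time $s$, at time
$s$ and after time $s$ are independent. Set $p_k(s)=\P(k_s=k|Z')$. Using
the Mecke formula for the binary events, we get:
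\[
\E[\Sigma(\ce)|W,\cn]=\sum_{k=2}^n\Big(
\int_0^\rho\frac{2\beta}{Z_s}\,\delta_{s,k}\,p_k(s)\,ds
+\sum_{0<s\le\rho}g_{s,k}\Big(\frac{\Delta Z_s}{Z_s}\Big)p_k(s)\Big).
\]
The same formula holds for $\Sigma(\ce')$, with $2\beta/Z'_s$ and
$\Delta Z'_s/Z'_s$ in place of $2\beta/Z_s$ and $\Delta Z_s/Z_s$, and with
the same $\delta$, $g$ and $p$.

The variable $p_k(s)$ depends only on $(Z'_u,u\ge s)$. We apply the strong
Markov property of $Z'$, in the filtration of the noise, at fixed times and
at the jump times. This allows us to replace $p_k(s)$ under the expectation
by $\varphi_k(s,Z'_s)$, where
$\varphi_k(s,v)=\P^{r'}_v(N_{0,t-s}(n)=k)$. Jumps of size $\ell$ have
intensity $(Z_{s-}+\ell)\pi(d\ell)ds$ for $Z$ and
$(Z'_{s-}+\ell)\pi(d\ell)ds$ for $Z'$. In both cases $Z'_s=Z'_{s-}+\ell$ at
such a jump. The compensation formula then gives:
\[
\E[\Sigma(\ce)]=\E\Big[\int_0^\rho G_s(Z_s)\,ds\Big]
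\quad\text{and}\quad
\E[\Sigma(\ce')]=\E\Big[\int_0^\rho G_s(Z'_s)\,ds\Big],
\]
with the same random function
\[
G_s(v)=\sum_{k=2}^n\Big(\frac{2\beta}{v}\,\delta_{s,k}\,\varphi_k(s,Z'_s)
+\int\varphi_k(s,Z'_s+\ell)\,(v+\ell)\,
g_{s,k}\Big(\frac{\ell}{v+\ell}\Big)\pi(d\ell)\Big).
\]
For $v\ge\varepsilon$, we have $G_s(v)\le b_n\big(2\beta/\varepsilon
+\int\ell^2(\varepsilon+\ell)^{-1}\pi(d\ell)\big)$, so both expectations
are finite. By \eqref{eq:mono}, $G_s$ is non-increasing. Since $Z\le Z'$,
we obtain $\E[\Gamma_\rho]\ge\E[\Gamma_0]$. Finally, a.s.\ $\rho=t$ for
$\varepsilon$ small enough, and the result follows by dominated
convergence.
\end{proof}

\section{Length of the genealogical tree}\label{sec:length}

\subsection{Excess of rare variants}

Let $\omega$ be a stationary random demography. We sample the first $n$
levels at time $0$, with $2\le n<\infty$, and write $N^n_t=N_{-t,0}(n)$.
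The length of their tree is
\[
L_n=\int_0^\infty N^n_t\,\ind_{\{N^n_t\ge2\}}\,dt,\qquad L_1=0 .
\]
Let $L_n^{\rm ext}$ be the total length of its $n$ external branches. Let
$T_j=\inf\{t;\ N^j_t<j\}$ be the time of the first merger among $j$
individuals. We assume that $\E[T_2]<\infty$, which implies
$\E[L_n]<\infty$.

\begin{theo}\label{theo:L}
For all $n\ge2$, we have:
\begin{equation}\label{eq:L}
\E[L_n]-\E[L_{n-1}]\ge\frac{2}{n-1}\,\E[T_2]
\quad\text{and}\quad
\E[L_n^{\rm ext}]\ge2\,\E[T_2].
\end{equation}
In particular $\E[L_n]\ge2a_n\E[T_2]$. For $n\ge4$, this last inequality is
an equality if and only if a.s.\ $I=\emptyset$ and $\kappa$ is a (possibly
random) multiple of Lebesgue measure.
\end{theo}

Suppose that mutations fall on the tree at rate $\mu>0$, each at a new
site. Let $\hat\theta_\pi$ be the average number of differences between two
sampled individuals, and $\hat\theta_W$ the number of segregating sites
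divided by $a_n$. Let $\eta$ be the number of mutations carried by a single
individual. Their means are $2\mu\E[T_2]$, $\mu\E[L_n]/a_n$ and
$\mu\E[L_n^{\rm ext}]$. We thus get the following corollary.

\begin{cor}
The numerator $\hat\theta_\pi-\hat\theta_W$ of Tajima's $D$ \cite{taj} and
the numerator $\hat\theta_\pi-\eta$ of Fu and Li's $F$ \cite{fl} have
non-positive means.
\end{cor}

To prove Theorem \ref{theo:L}, we first compare the genealogy with
Kingman's coalescent run with the clock
\[
C=\kappa-\sum_{i\in I}\log(1-x_i^2)\,\delta_{t_i}.
\]
This is a stationary random Radon measure, and
$\P(T_2>t|\omega)=\e^{-C((-t,0])}$. We set
\[
{\mathcal I}(\lambda)=\int_0^\infty\E\big[\e^{-\lambda C((0,t])}\big]\,dt,
\]
so that ${\mathcal I}(1)=\E[T_2]$. Stationarity enters through the next
lemma, which is proved in Section \ref{sec:lemI}.

\begin{lem}\label{lem:I}
For $\lambda>1$, we have $\lambda{\mathcal I}(\lambda)\ge{\mathcal I}(1)$.
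Equality holds only if $C$ is a.s.\ a multiple of Lebesgue measure.
\end{lem}

\subsection{Comparison with Kingman's coalescent}

For $j\ge2$, we set
\[
v_j(m)=\frac{m(m-1)\cdots(m-j+1)}{m(m+1)\cdots(m+j-1)}\quad(m\ge1),
\qquad
u_j(m)=\frac{b_j}{b_m}\,v_j(m)\quad(m\ge2).
\]
Both functions vanish for $m<j$, and $u_j(m)=v_j(m)-v_j(m-1)$.

\begin{lem}\label{lem:id}
Let $w_j=(1+(-1)^j)(2j-1)\ge0$. For $m\ge2$, with sums over $j\ge2$:
\begin{align*}
\sum_j(2j-1)u_j(m)&=1,&\sum_j(2j-1)\frac{u_j(m)}{b_j}&=\frac2m,\\
\sum_jw_ju_j(m)&=1+\ind_{\{m=2\}},&\sum_jw_j\frac{u_j(m)}{b_j}&=\frac2{m-1}.
\end{align*}
\end{lem}

\begin{proof}
Fix $m\ge1$ and set $c_j=(m+j-1)v_j(m)$. Then $c_2=m-1$ and
$c_{j+1}=(m-j)v_j(m)$. This gives:
\[
c_j-c_{j+1}=(2j-1)v_j(m),\qquad
(j-1)c_j+jc_{j+1}=(m-1)(2j-1)v_j(m).
\]
By telescoping, $\sum_j(2j-1)v_j(m)=m-1$ and
$\sum_j(-1)^j(2j-1)v_j(m)=\ind_{\{m\ge2\}}$. Taking differences in $m$
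gives the identities on the left. Dividing by $b_m$ gives those on the
right.
\end{proof}

The next lemma is an equality for $k=2$. This is the reason why the $u_j$
are eigenfunctions for Kingman's coalescent.

\begin{lem}\label{lem:step}
Let $2\le j\le m$, and let $J$ be a uniform subset of $[m]$ with $k\ge2$
elements. With the convention $u_j(1)=0$, we have:
\[
\frac{m-k}{m}\,u_j(m-k+1)\ge\P(|J\cap[j]|\le1)\,u_j(m).
\]
\end{lem}

\begin{proof}
Set $d=k-1$ and $q=m-d$. If $q<j$, then $k+j\ge m+2$ and the probability is
$0$. So we assume $q\ge j$. Exchanging the roles of $J$ and $[j]$, we get:
\[
\P(|J\cap[j]|\le1)=\frac{\binom{q-1}{j}+k\binom{q-1}{j-1}}{\binom mj}
=\frac{\binom qj}{\binom mj}\Big(1+\frac{dj}{q}\Big).
\]
On the other hand, the definition of $u_j$ gives:
\[
\frac{m-k}{m}\,\frac{u_j(q)}{u_j(m)}
=\frac{m-1}{q}\,\frac{\binom qj}{\binom mj}
\prod_{i=0}^{j-1}\Big(1+\frac{d}{q+i}\Big).
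\]
We have $m-1\ge q$. The product is at least $1+dj/q$, by induction, since
for $d\ge1$:
\[
\Big(1+\frac{di}{q}\Big)\Big(1+\frac d{q+i}\Big)
=1+\frac{di}{q}+\frac dq\cdot\frac{q+di}{q+i}\ge1+\frac{d(i+1)}{q}.
\qedhere
\]
\end{proof}

Let $\cs_t$ be the event that the first individual shares its ancestor at
time $-t$ with no other individual of the sample. On $\cs_t$, we have
$N^n_t\ge2$.

\begin{prop}\label{prop:king}
For any demography, any $2\le j\le n$ and $t\ge0$, we have:
\[
\E[u_j(N^n_t);\cs_t\,|\,\omega]\ge u_j(n)\,\P(T_j>t|\omega)
\ge u_j(n)\,\e^{-b_jC((-t,0])}.
\]
\end{prop}

\begin{proof}
Consider the finitely many events in $(-t,0]$ with $|J\cap[n]|\ge2$. We
condition on $\omega$, on their times and on the cardinalities
$|J\cap[n]|$. The sets $J\cap[n]$ are then independent and uniform. Number
them $J_1,J_2,\dots$ backwards in time, and set
$\theta_i=\P(|J_i\cap[j]|\le1)$ under this conditioning.

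Suppose that $m$ lineages remain when $J_i$ is reached and that the first
one has not merged. Given $|J_i\cap[m]|=k$, the set $J_i\cap[m]$ is uniform
in $[m]$. If $k\le1$, nothing happens. If $k\ge2$, then $m-k+1$ lineages
remain, and the first one is spared with probability $(m-k)/m$. Consider
$u_j$ of the new number of lineages, multiplied by the indicator that the
first one is spared. If $m\ge j$, Lemma \ref{lem:step} shows that its
expectation is at least $\theta_iu_j(m)$. If $m<j$, this bound is trivial.
By induction, the conditional expectation of $u_j(N^n_t)\ind_{\cs_t}$ is at
least $u_j(n)\prod_i\theta_i$. As $\prod_i\theta_i$ is the conditional
probability of $\{T_j>t\}$, this proves the first inequality.

At time $t_i$, each of the $b_j$ pairs of $[j]$ is not contained in $J$
with probability $1-x_i^2$. These events are decreasing functions of
independent Bernoulli variables. By Harris' inequality \cite{har}, they all
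occur with probability at least $(1-x_i^2)^{b_j}$. The binary events
contribute the factor $\e^{-b_j\kappa((-t,0])}$. This proves the second
inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:L}]
Remove the first individual from the sample. On $\cs_t$, this removes one
lineage from the tree at time $-t$, or two if $N^n_t=2$. Otherwise it
removes none. By exchangeability, we get:
\begin{equation}\label{eq:inc}
\E[L_n]-\E[L_{n-1}]=\int_0^\infty\E\big[1+\ind_{\{N^n_t=2\}};\cs_t\big]\,dt .
\end{equation}
We apply in turn Lemma \ref{lem:id}, Proposition \ref{prop:king}, Lemma
\ref{lem:I} and Lemma \ref{lem:id} again:
\begin{align*}
\E[L_n]-\E[L_{n-1}]
&=\sum_{j=2}^nw_j\int_0^\infty\E[u_j(N^n_t);\cs_t]\,dt\\
&\ge\sum_{j=2}^nw_ju_j(n)\,{\mathcal I}(b_j)
\ge{\mathcal I}(1)\sum_{j=2}^nw_j\frac{u_j(n)}{b_j}
=\frac{2}{n-1}\,\E[T_2].
\end{align*}
Since $\E[L^{\rm ext}_n]=n\int_0^\infty\P(\cs_t)\,dt$, the same computation
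with $2j-1$ in place of $w_j$ gives the second part of \eqref{eq:L}.

Summing the first part gives $\E[L_n]\ge2a_n\E[T_2]$. If equality holds for
some $n\ge4$, then it holds in the last display for $n=4$. As
$w_4u_4(4)>0$, we get $6\,{\mathcal I}(6)={\mathcal I}(1)$. By Lemma
\ref{lem:I}, $C$ is a multiple of Lebesgue measure. In particular it has no
atom, so $I=\emptyset$. The converse is the classical formula for Kingman's
coalescent.
\end{proof}

\subsection{Proof of Lemma \ref{lem:I}}\label{sec:lemI}

Define $\gamma$ by $\gamma(0)=0$ and $\gamma(t)-\gamma(s)=C((s,t])$ for
$s\le t$. Set $q(u)=(\lambda\e^{-\lambda u}-\e^{-u})\ind_{\{u>0\}}$. A
direct computation gives, for $x,y\in\R$:
\[
\int_\R q(u-x)q(u-y)\,du=\frac{\lambda-1}{2(\lambda+1)}
\big(\lambda\e^{-\lambda|x-y|}-\e^{-|x-y|}\big).
\]
Let $V_k(u)=\int_0^kq(u-\gamma(s))\,ds$. By stationarity, we have:
\[
\frac1k\,\E\Big[\int_\R V_k(u)^2du\Big]
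=\frac{\lambda-1}{\lambda+1}\int_0^k\Big(1-\frac tk\Big)
\E\big[\lambda\e^{-\lambda\gamma(t)}-\e^{-\gamma(t)}\big]dt .
\]
Since ${\mathcal I}(\lambda)\le{\mathcal I}(1)<\infty$, the right hand side
converges to $\frac{\lambda-1}{\lambda+1}
(\lambda{\mathcal I}(\lambda)-{\mathcal I}(1))$ as $k\to\infty$. So this
quantity is non-negative.

Assume that it is $0$. As $\E[\int_\R\e^{-|\gamma(s)|}ds]=2{\mathcal I}(1)$,
a.s.\ $\gamma(\pm\infty)=\pm\infty$ and
$H=\int_{-\infty}^0\e^{\gamma(s)}ds$ is finite. Since
$|q(u)|\le\lambda\e^{-u}$, the function $V(u)=\int_\R q(u-\gamma(s))\,ds$
is well defined, and $|V(u)-V_k(u)|\le\lambda H\e^{-u}$ for
$0<u<\gamma(k)$. Hence:
\[
\frac1k\int_0^{\gamma(k)}V(u)^2du
\le\frac2k\int_\R V_k(u)^2du+\frac{\lambda^2H^2}{k},
\]
which goes to $0$ in probability. The left hand side is the average of the
first $k$ terms of the non-negative stationary sequence
$\int_{\gamma(i)}^{\gamma(i+1)}V^2$, $i\in{\mathbb Z}$. By the ergodic
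theorem, all these terms vanish a.s. So $V=0$ a.e.

Now $V=q*\nu$, where $\nu$ is the image of Lebesgue measure by $\gamma$. In
the sense of distributions,
$(\partial+1)(\partial+\lambda)q=(\lambda-1)\delta_0'$. We deduce that
$\nu'=0$, so $\nu$ is a multiple of Lebesgue measure. Therefore $\gamma$ is
linear. \qed

\subsection{Simultaneous multiple collisions}

We now consider a $\Xi$-coalescent \cite{sch}, with the same notation
$L_n$, $T_2$, $N^n_t$ and $\cs_t$. Each pair of lineages merges at rate
$a\ge0$. In addition, at rate $\nu(dx)$, the lineages are grouped according
to the paintbox $x=(x_1,x_2,\dots)$, where $\sum_ix_i\le1$. This means that
they fall independently in box $i$ with probability $x_i$, and in a box of
their own with the remaining probability. We set $s(x)=\sum_ix_i^2$ and
assume that $\alpha=a+\int s\,d\nu\in(0,\infty)$. Then $\E[T_2]=1/\alpha$.

\begin{theo}\label{theo:xi}
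For every $\Xi$-coalescent and every $n\ge2$, we have
$\E[L_n]-\E[L_{n-1}]\ge2\,\E[T_2]/(n-1)$, and thus
$\E[L_n]\ge2a_n\E[T_2]$.
\end{theo}

Lemma \ref{lem:step} only deals with a single merger. We use instead the
following estimate.

\begin{lem}\label{lem:box}
Throw balls independently in a paintbox $x$. Let $R_m$ be the number of
boxes occupied by the first $m$ balls. For $m\ge2$, we have:
\[
\frac1m-\E\Big[\frac{\ind_{\{R_{m+1}>R_m\}}}{R_m}\Big]\le\frac{s(x)}2 .
\]
\end{lem}

\begin{proof}
Both sides depend continuously on the law of the partition of $[m+1]$. By
approximation, we may assume that there are finitely many boxes and that
$\sum_ix_i=1$. Let $\zeta_l$ be the box of ball $l$, let $O_m$ be the set
of boxes occupied by the first $m$ balls, and set
$y_m=\E[\sum_{i\in O_m}x_i/R_m]$. Then $y_1=s(x)$, and the left hand side
is equal to $y_m-(\E[1/R_m]-1/m)$. So it is enough to prove that
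\begin{equation}\label{eq:box}
y_{m+1}\le y_m\quad(m\ge1)\qquad\text{and}\qquad
\E\Big[\frac1{R_m}\Big]-\frac1m\ge\frac{y_{m-1}}2\quad(m\ge2).
\end{equation}
We have:
\[
y_{m+1}-y_m=\E\Big[\frac1{R_m(R_m+1)}
\sum_{i\in O_m,\ j\notin O_m}x_j(x_j-x_i)\Big].
\]
Fix two boxes $i\ne j$. Condition on which of the first $m$ balls fall
outside these boxes, and on where they fall. Let $k$ be the number of the
other balls. The pair contributes only if $k\ge1$ and these $k$ balls are
all in $i$ or all in $j$, and $R_m$ is the same in both cases. So its
contribution is a non-negative multiple of
\[
x_i^kx_j(x_j-x_i)+x_j^kx_i(x_i-x_j)
=-x_ix_j(x_i-x_j)(x_i^{k-1}-x_j^{k-1})\le0 .
\]
This gives the first part of \eqref{eq:box}.

Let $n_i$ and $n_i'$ be the numbers of balls in box $i$ among the first $m$
and the first $m-1$. Then $m-R_m=\sum_i(n_i-1)^+$. For an occupied box,
$n_i-1$ is the number of ordered pairs of distinct balls in it, divided by
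$n_i$. By exchangeability, we get:
\begin{align*}
\E\Big[\frac1{R_m}\Big]-\frac1m
&=(m-1)\sum_i\E\Big[\frac{\ind_{\{\zeta_1=\zeta_m=i\}}}{n_iR_m}\Big]
=(m-1)\sum_ix_i\,\E\Big[\frac{\ind_{\{\zeta_1=i\}}}{(n'_i+1)R_{m-1}}\Big]\\
&\ge\frac{m-1}2\sum_ix_i\,\E\Big[\frac{\ind_{\{\zeta_1=i\}}}{n'_iR_{m-1}}\Big]
=\frac{y_{m-1}}2 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:xi}]
Let $Q$ be the generator of the chain $N^n$, killed when the first lineage
merges. Set $f(k)=2/(k-1)$ for $k\ge2$. We have $-Qf(2)=2\alpha$. For
$k=m+1\ge3$, Lemma \ref{lem:box} gives:
\[
-Qf(k)=a\big(b_kf(k)-b_{k-1}f(k-1)\big)
+2\int\Big(\frac1m-\E\Big[\frac{\ind_{\{R_{m+1}>R_m\}}}{R_m}\Big]\Big)\nu(dx)
\le\alpha,
\]
as $b_kf(k)=k$. The chain is a.s.\ killed, so Dynkin's formula and
\eqref{eq:inc} yield:
\[
f(n)=\int_0^\infty\E[-Qf(N^n_t);\cs_t]\,dt
\le\alpha\big(\E[L_n]-\E[L_{n-1}]\big).\qedhere
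\]
\end{proof}

\begin{rem}
Theorems \ref{theo:L} and \ref{theo:xi} cannot be merged into a statement
on simultaneous mergers at arbitrary stationary times. Let $U$ be uniform
on $[0,1]$, and apply the paintbox $(1/3,1/3,1/3)$ at the times
$U+{\mathbb Z}$. Then $\E[T_2]=5/2$. After the first event, four lineages
have become three with probability $36/81$ and two with probability
$42/81$. The mean remaining lengths are then $9$ and $6$. So
$\E[L_4]=2+64/9=82/9$, which is less than $2a_4\E[T_2]=55/6$.
\end{rem}

\section{The quadratic case}\label{sec:quad}

Let $\beta>0$, and let $Z$ be any stationary c\`ad-l\`ag process which is
positive, as well as its left limits. We take the demography
$\kappa(dt)=2\beta\,dt/Z_t$ and $I=\emptyset$; jumps of $Z$ now create no
event. This covers for instance Feller diffusions with any drift,
conditioned on survival or not, as well as sizes driven by a periodic
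environment with uniform phase or by a chaotic one. Let $A$ be the TMRCA of
$n$ individuals, with $2\le n\le\infty$.

\begin{theo}\label{theo:quad}
For every non-negative measurable function $f$, we have:
\begin{equation}\label{eq:quad}
\E\Big[\frac{f(Z^A)}{Z_0}\Big]=\E\Big[\frac{f(Z_0)}{Z_0}\Big].
\end{equation}
For all $z>0$, we have:
\begin{equation}\label{eq:gap}
\P(Z^A\le z)-\P(Z_0\le z)
=\E\Big[\Big|1-\frac z{Z_0}\Big|;\ Z_0\wedge Z^A\le z<Z_0\vee Z^A\Big].
\end{equation}
In particular $Z^A$ is stochastically smaller than $Z_0$. Their laws are
equal if and only if $Z$ is a.s.\ constant in time.
\end{theo}

\begin{proof}
By the ergodic theorem, $\kappa$ gives infinite mass to every half-line.
Given $Z$, the genealogy measured with the clock $\kappa$ is Kingman's
coalescent. So $\kappa((-A,0])=T$, where $T$ is independent of $Z$ and has
a positive density on $(0,\infty)$.

We condition on $T=a$, and define $\tau^a$ by $\kappa((s,\tau^a_s])=a$.
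This process satisfies \eqref{eq:A1}. Its inverse $\sigma^a$ preserves the
measure $dt/Z_t$, and $A=-\sigma^a_0$. Applying \eqref{eq:mt} with
$g(z)=1/z$ and changing variables, we get:
\[
\E\Big[\frac{f(Z_{\sigma^a_0-})}{Z_0}\Big]
=\E\Big[\int_0^1\frac{f(Z_{s-})}{Z_s}\,ds\Big]
=\E\Big[\frac{f(Z_0)}{Z_0}\Big].
\]
Integrating over $a$ gives \eqref{eq:quad}.

Set $D=\ind_{\{Z_0>z\}}-\ind_{\{Z^A>z\}}$. For $f=\ind_{(z,\infty)}$, both
sides of \eqref{eq:quad} are at most $1/z$, so $\E[D/Z_0]=0$. Thus
$\E[D]=\E[(1-z/Z_0)D]$. As $(1-z/Z_0)D\ge0$, this is \eqref{eq:gap}.

If the two laws are equal, then \eqref{eq:gap} for rational $z$ gives
$Z^A=Z_0$ a.s. Given $Z$, the variable $A$ has a positive density on
$(0,\infty)$. So $Z_{-t}=Z_0$ for a.e.\ $t>0$, and $Z$ is constant by
stationarity and right-continuity. The converse is clear.
\end{proof}

Taking $f(z)=z$ and $f(z)=z^2$ in \eqref{eq:quad}, we get the next
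corollary.

\begin{cor}
We have $\E[Z^A/Z_0]=1$. If $\E[Z_0]<\infty$, then:
\[
\E[Z_0]-\E[Z^A]=\frac12\,\E\Big[\frac{(Z_0-Z^A)^2}{Z_0}\Big].
\]
\end{cor}

In the quadratic model of \cite{cd}, conditionally on $A$, the pair
$(Z^A,Z_0)$ is a multiple of a pair of independent gamma variables with
parameters $2$ and $3$. Both identities can be checked directly on this
law. The ratio $\E[Z^A]/\E[Z_0]=2/3$ found there is specific to that model,
whereas the identities hold for every stationary size.

\begin{rem}
The proof of \eqref{eq:quad} and \eqref{eq:gap} only uses that $T$ is
independent of $Z$. So these formulas hold at every coalescence time of the
sample, and for any exchangeable coalescent run at speed $1/Z_t$. They also
show that a bottleneck for the size needs some link between size and
reproduction. If pairs merged at rate $Z_t$, then Theorem \ref{theo:quad}
applied to $1/Z$ would make $Z^A$ stochastically larger than $Z_0$. Theorem
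\ref{theo:F} needs no such link.
\end{rem}

\end{document}
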